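# The Infrared Behaviour of the Yang–Mills Ghost Propagator inside the Gribov Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau gauge ghost Schwinger–Dyson equation has solutions whose dressing function $F$ is finite at zero momentum, and scaling solutions obeying $2\alpha_F+\alpha_G=0$. The choice between them is usually treated as a free boundary condition. We show that positivity of the Faddeev–Popov operator removes this freedom when the ghost-gluon vertex is uniformly regular in the infrared. We first prove, with no ansatz for $F$, that these two behaviours are the only ones. We then prove that scaling is impossible for $\sqrt3-1<\alpha_G<2$, and that the threshold $\sqrt3-1$ is sharp. The excluded range contains the massive gluon and the standard scaling value $\alpha_G\simeq1.19$. An explicit criterion extends the result to vertices with power-like or angular dependence. For a constant vertex we show, with no further hypothesis, that in this range the solution at the critical bare coupling is unique and finite at zero momentum.

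## 1 Introduction

### 1.1 Generalities

We consider pure $SU(N_c)$ Yang–Mills theory in four dimensions, in the Landau gauge. The ghost and gluon dressing functions are $F$ and $G$. When they follow power laws at small momentum we write

$$F(k)\sim(k^2)^{\alpha_F},\qquad G(k)\sim(k^2)^{\alpha_G}.$$

Boucaud et al. [1] found that $F^2G$ falls at small momentum on the lattice, in conflict with the relation $2\alpha_F+\alpha_G=0$. They listed the exponents that the ghost Schwinger–Dyson (SD) equation allows for a vertex of infrared exponent $\alpha_\Gamma$.

Later work [2–5] identified two kinds of solution for a regular vertex:

- *decoupling* solutions, with $F(0)$ finite and a free parameter;
- a *scaling* solution, with $2\alpha_F+\alpha_G=0$, for which the coupled equations with a bare vertex give $\alpha_F\simeq-0.595$ [6].

Scaling is described as the critical end point of the decoupling family [2, 7]. Large lattices favour decoupling [8], but both kinds remain in use [9].

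Arguments for decoupling have been drawn from a Slavnov–Taylor identity [3], from a particular horizon term [10], from renormalisation group stability in models with a gluon mass [11], and from a truncated effective action [12]. Each needs dynamical input beyond the ghost equation.

The work closest to ours is that of Epple, Reinhardt, Schleifenbaum and Szczepaniak [13], in the Coulomb gauge. They inserted power laws into the bare-vertex ghost equation and into a ladder equation for the Coulomb form factor. In three space dimensions they found the two compatible only for a ghost exponent below $1/4$, and they attributed this to their approximations. For a bare vertex, our number $\tau$ below is the four-dimensional counterpart of their consistency condition. We need neither the power-law ansatz nor an equation for a four-point function. We also allow non-constant vertices, and we prove that the threshold is sharp.

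Some of our tools come from other fields. Minimal solutions, their uniqueness at the critical parameter and the Hardy criterion for singular solutions belong to the theory of semilinear elliptic equations [14]. The link between a positive spectral measure and stability is known for the Dyson equation of random matrices [15]. All the statements we use are proved below.

### 1.2 Setup and hypotheses

After angular integration, the bare ghost equation of [1] with a cutoff $\Lambda$ reads

$$\frac1{F(k)}=1-\int_0^\Lambda K(k,q)F(q)\,q^3dq,\qquad K(k,q)=\frac{g_0^2N_c}{4\pi^3}\int_0^\pi d\theta\,\sin^4\theta\,\frac{G(p)}{p^4}\,H_1(q,k). \tag{1}$$

Here $p$ is the gluon momentum, $\theta$ is the angle between the ghost momenta, and $H_1$ is the vertex form factor. A *solution* is a positive function, finite for $k>0$, for which the integral converges.

We subtract at $k=0$ and split the integral at a small scale $q_0$. With $L(k,q)=K(0,q)-K(k,q)$ this gives, for $k\le q_0$,

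$$\frac1{F(k)}=m+\int_0^{q_0}L(k,q)F(q)\,q^3dq+R(k), \tag{2}$$

where $m$ is a constant and $R$ collects the momenta $q>q_0$.

The kernel is symmetric because the Faddeev–Popov operator is. If $G$ and $H_1$ are homogeneous in the infrared, its leading part therefore has the form

$$K_*(k,q)=b\,q_>^{2\alpha-4}\,\phi(q_</q_>),\qquad \alpha=\alpha_G+\alpha_\Gamma,$$

where $q_>$ and $q_<$ are the larger and smaller of $k$ and $q$. We put $L_*(k,q)=b\,q^{2\alpha-4}-K_*(k,q)$ and make the following hypothesis.

> **(V)** We have $b>0$ and $0<\alpha<2$. The profile $\phi$ is continuous on $[0,1]$, with $0\le\phi(r)<1$ for $r>0$ and $1-\phi(r)=O(r^2)$. The ratio $\eta=L/L_*$ lies in $[\frac12,2]$ for $k,q\le q_0$ and tends to 1 as $k,q\to0$. Finally, $|R(k)|\le Ck^2$.

The appendix verifies (V) for constant and for smooth vertices. Nothing is assumed about the form of $F$.

Throughout, $c$ and $C$ denote positive constants. We write $K\psi$ for $\int K(k,q)\psi(q)q^3dq$, and $\langle\psi,\chi\rangle$ for $\int\psi\chi\,k^3dk$.

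## 2 Constraints on $\alpha_F$ from the ghost Schwinger–Dyson equation

### 2.1 The relation between $\alpha_F$ and $\alpha_G$ without an ansatz

The conditions on $\phi$ give

$$c\,q^{2\alpha-4}\le L_*\le b\,q^{2\alpha-4}\quad(q\le k),\qquad 0<L_*\le Ck^2q^{2\alpha-6}\quad(q\ge k). \tag{3}$$

The following number is thus finite and positive:

$$I=\frac1b\int_0^\infty L_*(1,q)\,q^{3-\alpha}dq=\frac1\alpha-\int_0^1\phi\,r^{3-\alpha}dr+\int_0^1(1-\phi)\,r^{-1-\alpha}dr. \tag{4}$$

We choose the unit of momentum so that $bI=1$. Then $F_*(k)=k^{-\alpha}$ satisfies $1/F_*=L_*F_*$ on $(0,\infty)$.

**A priori bounds.** Let $F$ solve (2), and set $J(k)=\int_0^kq^{2\alpha-1}F\,dq$, which is finite by (3). Dominated convergence in (2) gives $1/F(k)\to m$ as $k\to0$. Hence $m\ge0$.

Keeping only $q<k$ in (2), we get

$$1/F(k)\ge cJ(k)-Ck^2. \tag{5}$$

Multiply by $J'=k^{2\alpha-1}F$ and integrate from $0$ to $k$. The result is $\frac c2J^2\le k^{2\alpha}/2\alpha+Ck^2J$. Since $\alpha<2$, it follows that $J(k)\le Ck^\alpha$. Summing over dyadic shells with (3), we obtain for every $X\ge1$

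$$\int_0^kLF\,q^3dq\le Ck^\alpha,\qquad\int_{Xk<q<q_0}LF\,q^3dq\le CX^{\alpha-2}k^\alpha. \tag{6}$$

These constants depend only on those in (V).

**The case $m=0$.** Equations (2) and (6) give $1/F\le Ck^\alpha$, and so $J\ge ck^\alpha$. Then (5) gives $1/F\ge ck^\alpha$ for small $k$. The ratio $w=F/F_*$ therefore lies between two positive constants on some interval $(0,k_1)$. We redefine $w=1$ outside this interval.

Multiplying (2) by $F_*(k)$, we find as $k\to0$

$$\frac1{w(k)}=\bar w(k)+o(1),\qquad\bar w(k)=\int_0^\infty w(kx)\,P(dx), \tag{7}$$

where $P(dx)=L_*(1,x)\,x^{3-\alpha}dx$ is a probability measure with a strictly positive density.

Let $s$ and $S$ be the lower and upper limits of $w$ at zero. Equation (7) gives $1/s\le S$ and $1/S\ge s$, so $sS=1$.

Choose $k_n\to0$ with $w(k_n)\to S$. In the variable $\log k$, the function $\bar w$ is the convolution of a bounded function with an integrable one, so it is uniformly continuous. By (7) and the Arzelà–Ascoli theorem, a subsequence of $w(k_nx)$ converges to a continuous function $W(x)\ge s$. This limit obeys

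$$W(1)=S,\qquad\int W\,dP=1/S=s.$$

As $P$ has full support, $W$ equals $s$ everywhere. Hence $S=s=1$, and we have proved:

> **(A)** Under (V), every solution has one of two behaviours. Either $m>0$ and $F(k)\to1/m$, or $m=0$ and $F(k)/F_*(k)\to1$.

Logarithmic divergences and log-periodic modulations of $F$ are thus impossible under (V).

### 2.2 A Hardy inequality for the kernel

We shall use the Schur test in the following form. Let $K\ge0$ be symmetric on an interval $E$. Suppose that some finite $\delta>0$ satisfies $K\delta\le U\delta$ on $E$. Then

$$\langle\psi,K\psi\rangle\le\langle\psi,U\psi\rangle\qquad\text{for all }\psi\ge0\text{ supported in }E. \tag{8}$$

To see this, integrate against $K$ the inequality

$$2\psi(k)\psi(q)\le\psi(k)^2\,\frac{\delta(q)}{\delta(k)}+\psi(q)^2\,\frac{\delta(k)}{\delta(q)}.$$

Now define

$$\tau=\frac2I\int_0^1\phi(r)\,r^{1-\alpha}dr. \tag{9}$$

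Splitting the integral at $q=k$ shows that $\psi_0=k^{-2-\alpha}$ satisfies $K_*\psi_0=\tau F_*^{-2}\psi_0$. By (8),

$$\langle\psi,K_*\psi\rangle\le\tau\,\langle\psi,F_*^{-2}\psi\rangle. \tag{10}$$

The constant is optimal. If $\psi$ is the restriction of $\psi_0$ to $[A,Ae^T]$, then

$$\frac{\langle\psi,K_*\psi\rangle}{\langle\psi,F_*^{-2}\psi\rangle}=\frac2I\int_{e^{-T}}^1\phi(r)\,r^{1-\alpha}\Big(1+\frac{\log r}T\Big)dr\ \xrightarrow[T\to\infty]{}\ \tau. \tag{11}$$

The ratio does not depend on $A$, so these test functions may be placed at arbitrarily small or large momenta.

### 2.3 How do finite solutions approach the scaling one?

Consider solutions $F_n$ of equations of the form (2), with $m_n>0$ and $m_n\to0$. We suppose that (V) holds *uniformly*. This means that $K_*$, $q_0$ and $C$ are common to all $n$, and that $\eta_n(k,q)\to1$ as $n\to\infty$ and $k,q\to0$ jointly.

**Rescaling.** Put $\ell_n=m_n^{1/\alpha}$ and $f_n(x)=m_nF_n(\ell_nx)$. This rescaling leaves $F_*$ unchanged, and (2) becomes

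$$\frac1{f_n(x)}=1+\int_0^{q_0/\ell_n}\eta_n(\ell_nx,\ell_ny)\,L_*(x,y)f_n(y)\,y^3dy+O(\ell_n^{2-\alpha}x^2).$$

On any bounded interval, $f_n\le2$ for large $n$. A subsequence therefore converges weak-$*$ on all bounded intervals.

For fixed $x$, the function $L_*(x,y)y^3$ is locally integrable in $y$. By (6), the region $y>Xx$ contributes at most $CX^{\alpha-2}x^\alpha$, uniformly in $n$. The right-hand side thus converges for every $x$. So $f_n$ converges pointwise, to a function $f$ that coincides almost everywhere with the weak limit and satisfies

$$1/f=1+L_*f\qquad\text{on }(0,\infty).$$

**Comparison with $F_*$.** Suppose that $f\le F_*$ everywhere, and let $\delta=F_*-f$. Subtracting the equations for $f$ and $F_*$ gives

$$0\le\frac{\delta}{fF_*}=\frac1f-\frac1{F_*}=1-L_*\delta\le1. \tag{12}$$

As $x\to\infty$, $L_*(x,y)$ tends to $b\,y^{2\alpha-4}$. Fatou's lemma and (12) then give $b\int_0^\infty y^{2\alpha-1}\delta\,dy\le1$. We may therefore undo the subtraction:

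$$\frac\delta{fF_*}=\Big(1-b\int_0^\infty y^{2\alpha-1}\delta\,dy\Big)+K_*\delta\ \ge\ K_*\delta. \tag{13}$$

For $y<1$ we have $f\le1<F_*$, so $\delta(y)>0$. Also $K_*(x,y)>0$ for $y\ll x$. Hence (13) makes $\delta$ positive everywhere.

The upper bound in (12) gives $1/f\le1+1/F_*$. On $E=(a,\infty)$, equation (13) therefore implies

$$K_*\delta\le(1+a^{-\alpha})\,F_*^{-2}\,\delta.$$

By (8) and (11), $\tau\le1+a^{-\alpha}$ for every $a$, that is, $\tau\le1$.

Consequently, if $\tau>1$, then $f(x)>F_*(x)$ at some $x$. In the original variables:

> **(B)** If $\tau>1$, the solutions $F_n$ overshoot the scaling law. There are $\epsilon>0$, a subsequence, and momenta $k_n\to0$ such that $F_n(k_n)\ge(1+\epsilon)F_*(k_n)$.

## 3 Positivity of the Faddeev–Popov operator and the ghost propagator

### 3.1 What does the Gribov condition imply?

Let the gauge fields lie in the Gribov region, where $M=-\partial\cdot D$ is positive on non-constant functions. The rule used to choose among Gribov copies is irrelevant here. On the same ensemble, consider

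$$M_z=M+z(-\partial^2),\qquad z\ge0.$$

This is $1+z$ times the Faddeev–Popov operator of the field $A/(1+z)$, which lies deeper inside the region. Let $F_z$ be the dressing function of the ensemble average of $M_z^{-1}$.

The spectral theorem for the positive operator $(-\partial^2)^{-1/2}M(-\partial^2)^{-1/2}$ (compare [16]) gives

$$F_z(k)=\int_0^\infty\frac{d\nu_k(\lambda)}{\lambda+z}, \tag{14}$$

with $\nu_k$ a probability measure. It follows that

> **(G)** $F_z\le1/z$, and $F_z(k)$ increases strictly to $F(k)$ as $z\downarrow0$.

In a finite volume (G) is exact. In infinite volume we assume that (14) still holds at $z=0$. In other words, at fixed $k\ne0$, no finite part of $F(k)$ comes from eigenvalues that collapse to zero as the volume grows.

Averaging the identity $M_zM_z^{-1}=1$, as is done for $z=0$ in [1], shows that $F_z$ obeys (1) with $1$ replaced by $1+z$. The gluon propagator is unchanged, and the vertex is the one defined from $M_z^{-1}$. Our regularity hypothesis is:

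> **(U)** (V) holds uniformly for small $z\ge0$, with $\eta_z(k,q)\to1$ as $z,k,q\to0$.

The constant vertex satisfies (U). So does a smooth vertex with bounds uniform in $z$ (see the appendix).

### 3.2 The exclusion of the scaling solution

Assume (G), (U) and $\tau>1$, and suppose that $F(0)=\infty$. By (A), $F/F_*\to1$.

By (G), $m_z=\lim_{k\to0}1/F_z(k)$ is at least $z$, and so is positive. Since $L\ge0$, equation (2) gives $m_z\le1/F_z(k)+Ck^2$. Letting first $z$ and then $k$ tend to zero, we find $m_z\to0$.

Statement (B) now applies. It provides $z_n\to0$ and $k_n\to0$ with

$$F(k_n)\ge F_{z_n}(k_n)\ge(1+\epsilon)F_*(k_n).$$

This contradicts $F/F_*\to1$, and we reach our main result.

> **(C)** Under (G) and (U), if $\tau>1$ then $F(0)$ is finite and non-zero.

By (4) and (9), the condition $\tau>1$ can be written

$$\int_0^1\Big[(1+r^2)^2\phi(r)-1\Big]\frac{dr}{r^{1+\alpha}}>\frac1\alpha. \tag{15}$$

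Take a constant or smooth vertex, possibly multiplied by a power $(p^2)^{\alpha_\Gamma}$ of the gluon momentum. The appendix then gives

$$\tau=\frac{\alpha(4+\alpha)}{4-\alpha^2},\qquad\text{so that}\qquad\tau>1\iff\alpha>\sqrt3-1\simeq0.732. \tag{16}$$

For a massive gluon and a regular vertex, $\alpha=1$ and $\tau=5/3$. For the solution of [6], $\tau\simeq2.39$. Both are excluded.

The criterion tolerates a sizeable angular dependence of the vertex. At $\alpha=1$ the constant vertex has $\phi=1-r^2/3$. Inequality (15) holds for every profile in (V) with $\phi\ge1-\sigma r^2$ and $\sigma<5/7$.

### 3.3 The threshold is sharp

Let $\tau\le1$. We construct a family that satisfies (G) and (U) and has $F=F_*$. In this subsection $K_*$ acts on $(0,q_0]$.

Define $Z=1/F_*+K_*F_*$. The equation for $F_*$ and (3) give

$$Z(k)-Z(0)=\int_{q_0}^\infty L_*F_*\,q^3dq=O(k^2).$$

The equations

$$1/F_z=z+Z-K_*F_z \tag{17}$$

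are thus of the form (2) and satisfy (U).

Iterate (17) starting from zero. By induction the iterates increase, and they stay below $F_*/(1+zF_*)$. Their limit $F_z$ solves (17) and decreases strictly with $z$. As $z\downarrow0$ it rises to a solution $F_0\le F_*$ of the equation with $z=0$.

The difference $\delta=F_*-F_0$ obeys $\delta/(F_*F_0)=K_*\delta$. By (10),

$$\int_0^{q_0}\frac{\delta^2}{F_*F_0}\,k^3dk=\langle\delta,K_*\delta\rangle\le\int_0^{q_0}\frac{\delta^2}{F_*^2}\,k^3dk<\infty.$$

Since $F_0<F_*$ wherever $\delta>0$, this forces $\delta=0$. Hence:

> **(D)** For every $K_*$ with $\tau\le1$, hypotheses (G) and (U) are compatible with scaling.

Table 1 collects the cases.

| | $0<\alpha_G+\alpha_\Gamma\le\sqrt3-1$ | $\sqrt3-1<\alpha_G+\alpha_\Gamma<2$ |
|---|---|---|
| SD equation and (V) | $\alpha_F=0$ or $2\alpha_F+\alpha_G+\alpha_\Gamma=0$ | $\alpha_F=0$ or $2\alpha_F+\alpha_G+\alpha_\Gamma=0$ |
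| With (G) and (U) | both remain possible | $\alpha_F=0$ only |

*Table 1: Allowed infrared behaviours for the vertices covered by (16).*

### 3.4 Vertices that are not uniformly regular

We now drop (U). We keep (14), assume (V) at $z=0$ only, and suppose that $F(0)=\infty$.

If the vertex did not respond to $z$, the infrared part of the loop would raise $1/F$ by $K(F-F_z)$. Suppose that a fraction $\vartheta>0$ of this effect survives. That is, for some $a>0$ and a sequence $z\to0$,

$$\frac1{F_z(k)}-\frac1{F(k)}\ge\vartheta\int_0^aK_*(k,q)\,(F-F_z)(q)\,q^3dq\qquad\text{for all }k<a. \tag{18}$$

Applying (8) with $\delta=F-F_z$ gives $\vartheta\langle\psi,K_*\psi\rangle\le\langle\psi,\psi/(FF_z)\rangle$.

The field-dependent part of $M$ is traceless in colour, so $\nu_k$ has mean 1. Jensen's inequality then gives $F_z\ge1/(1+z)$. For the test functions in (11) we may therefore let $z\to0$ by dominated convergence. Sending next $A\to0$, using (A), and finally $T\to\infty$, we obtain:

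> **(E)** If $F(0)=\infty$, inequality (18) can hold only with $\vartheta\le1/\tau$.

In this sense a scaling solution requires the vertex to cancel at least a fraction $1-1/\tau$ of the response of the ghost loop. For the values in (16), this is 40% at $\alpha=1$ and about 58% at $\alpha\simeq1.19$.

## 4 The critical coupling of the constant-vertex equation

We now study (1) with $H_1=1$ and a given $G$, without assuming (G). We take $G$ positive and $C^2$ on $(0,2\Lambda]$. We suppose that $G\simeq Bp^{2\alpha}$ at small $p$, with $0<\alpha<2$, and that this relation may be differentiated twice.

Write $K=\gamma K_1$ with $\gamma=g_0^2$. The appendix shows that

$$c\le K_1(k,q)\le Cq_>^{2\alpha-4},\qquad|\partial_kK_1|\le Ck^{2\alpha-5}. \tag{19}$$

**The smallest solution.** Call $\bar F>0$ a supersolution if $1/\bar F\le1-\gamma K_1\bar F$. The iterates of (1), started from zero, increase and stay below every supersolution. If a supersolution exists, they converge to the smallest solution $F^\gamma$.

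Each iterate is a power series in $\gamma$ with non-negative coefficients. These coefficients increase to those of the rainbow expansion, so $F^\gamma$ is the sum of that expansion.

For small $\gamma$ the constant 2 is a supersolution. For large $\gamma$ there is no solution, because any solution has $F\ge1$ and $K_1\ge c$. A solution at one coupling is a supersolution at all smaller couplings. There is thus a critical value $0<\gamma_c<\infty$, below which $F^\gamma$ exists and increases with $\gamma$.

For $\gamma<\gamma'<\gamma_c$ we have $K_1F^\gamma\le K_1F^{\gamma'}<1/\gamma'$. Hence

$$1/F^\gamma\ge1-\gamma/\gamma_c,\qquad\int_0^\Lambda F^\gamma q^3dq\le1/(c\gamma). \tag{20}$$

**The critical solution.** Let $F^c$ be the increasing limit of $F^\gamma$ as $\gamma\uparrow\gamma_c$. It is integrable by (20), and it obeys (1) by monotone convergence. By (19), $1/F^c$ is locally Lipschitz for $k>0$. A zero at some $k>0$ would then make $F^c$ non-integrable. So $F^c$ is a solution, and it is the smallest one at $\gamma_c$.

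Suppose there is another solution $\tilde F$ at $\gamma_c$, and let $\bar F$ be the harmonic mean of $F^c$ and $\tilde F$. It is smaller than their arithmetic mean on a set of positive measure. Since $K_1\ge c$, there is a $c'>0$ such that

$$1/\bar F\le1-\gamma_cK_1\bar F-c'\le1-(1+c')\gamma_cK_1\bar F.$$

This is a supersolution above $\gamma_c$, which is impossible.

Finally, the family $F^\gamma$ satisfies (V) uniformly as $\gamma\uparrow\gamma_c$. It increases to $F^c$, and it has $m>0$ by (20). These are the only properties used in Section 3.2, so that argument applies to it.

**Selection by the Gribov condition.** Let $F$ be any solution at coupling $\gamma$. Suppose it is the limit, as in (G), of solutions $F_z$ of $1/F_z=1+z-KF_z$. Then $\delta=F-F_z$ obeys $\delta/(FF_z)=z+K\delta\ge K\delta$.

Apply (8) to $\psi=F-F^\gamma$, which satisfies $K\psi=\psi/(FF^\gamma)$. Since $\psi^2/(FF_z)\le(1+z)F$ is integrable, we may let $z\to0$ and get

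$$\int_0^\Lambda\frac{\psi^2}{FF^\gamma}\,k^3dk\le\int_0^\Lambda\frac{\psi^2}{F^2}\,k^3dk<\infty.$$

This forces $\psi=0$. We conclude:

> **(F)** The constant-vertex equation has a solution exactly when $g_0^2\le\gamma_c$, and at $\gamma_c$ the solution is unique. If $\sqrt3-1<\alpha_G<2$, this critical solution has $F^c(0)<\infty$, and every sum of the rainbow expansion obeys $F(0)\le F^c(0)$. Only the sum of the rainbow expansion can satisfy (G).

In this range of $\alpha_G$, a scaling solution can occur only at a bare coupling strictly below $\gamma_c$, on a branch other than the perturbative one.

## 5 Discussion and Conclusions

### 5.1 Discussion of the hypotheses

Statements (A), (B), (D) and (F) concern the integral equation itself. Applying (C) to Yang–Mills theory requires (U), and also the infinite-volume form of (14). We have not derived either from the Yang–Mills measure.

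Compared with [1], we assume less about $F$ and more about the vertex, whose regularity must persist slightly inside the Gribov region. In a scaling regime, vertex corrections need not be small and could violate (U). Only (E) applies in that case. We have not treated $\alpha\ge2$.

Our results do not dispute the numerical solutions of [2], which are labelled by $F(0)$ or by a renormalised coupling. They show that the solutions with very large $F(0)$ fail the Gribov condition.

A linear estimate, not used in the proofs, suggests why the overshoot is hard to see. For $\alpha=1$ and a constant vertex, equation (22) below shows that perturbations $\delta F/F_*\propto k^{-s}$ include the complex pair

$$s=2\pm i\omega,\qquad\omega^2=\sqrt{31}-5.$$

Half an oscillation spans a factor of about 65 in momentum, over which its amplitude drops about four thousand times.

### 5.2 Conclusions

1. Under (V), the ghost dressing function is either finite at zero momentum or asymptotic to a single power law with a fixed amplitude. This replaces the power-law ansatz of [1–3] by a proof.

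2. Under (G) and (U), a regular vertex and $\sqrt3-1<\alpha_G<2$ force $\alpha_F=0$, and so $F^2G\to0$. The violation of $2\alpha_F+\alpha_G=0$ observed in [1] is then necessary, where earlier analyses of the ghost equation only permitted it.

3. Under the same hypotheses, a divergent $F$ cannot coexist with a gluon propagator that vanishes as a power, $1<\alpha_G<2$. For all the vertices covered by (16), one has $\alpha_F\ge-(\sqrt3-1)/2\simeq-0.366$, and this bound is optimal.

4. For a constant vertex and $\sqrt3-1<\alpha_G<2$, the branch connected to perturbation theory ends at a finite $F(0)$. Its critical end point is not the scaling solution.

## Appendix: The kernel for a regular vertex

**Verification of (V).** The weight $\sin^4\theta\,d\theta$ is the angular measure on the sphere $S^5$. Put $\Phi(p)=G(p)/p^4$, regarded as a radial function on $\mathbb R^6$. For $H_1=1$,

$$K(k,q)=\frac{3g_0^2N_c}{32\pi^2}\,\overline\Phi(k,q),$$

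where $\overline\Phi$ is the mean of $\Phi$ over the sphere of radius $k$ centred at a point $\mathbf q$ of length $q$. Green's formula gives

$$\Phi(q)-\overline\Phi(k,q)=\frac1{4\pi^3}\int_{|\mathbf y|<k}\big(|\mathbf y|^{-4}-k^{-4}\big)\,(-\Delta\Phi)(\mathbf q+\mathbf y)\,d^6y. \tag{21}$$

For the pure power $\Phi=p^{2\alpha-4}$,

$$-\Delta\Phi=2\alpha(4-2\alpha)\,p^{2\alpha-6}.$$

This is positive and locally integrable, and there is no contact term. Hence $0<\phi(r)<1$ for $r>0$, $1-\phi=O(r^2)$, and $L_*\ge ck^2q_>^{2\alpha-6}$. The profile is continuous because $p\ge q_>\sin\theta$.

For $G$ as in Section 4, $-\Delta\Phi$ is asymptotic to $B$ times the expression above. The weight in (21) is non-negative, so $L/L_*\to1$, with $b=3g_0^2N_cB/32\pi^2$.

The bounds (19) follow from $c\le\Phi\le Cp^{2\alpha-4}$ and $|\Phi'|\le Cp^{2\alpha-5}$, the last singularity being integrable on $S^5$.

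Any solution has $KF<1$. Fatou's lemma then makes $\int K(0,q)Fq^3dq$ finite, which justifies the subtraction in (2). For $q>q_0\ge k$ we have $|L|\le Ck^2$, by (21) when $k\le q_0/2$ and by (19) otherwise. Therefore $|R|\le Ck^2\int Fq^3dq$.

Now let $H_1$ be a positive $C^2$ function of $k^2$, $q^2$ and $k\cdot q$. Then

$$H_1(q,k)-H_1(q,0)=h(q^2)\,k\cdot q+O(k^2),$$

with $h$ bounded. After averaging against $\Phi$, both terms are $O(k^2q_>^{2\alpha-4})$. For the first term, subtract $\Phi(q)$ when $k<q/2$, and use $|k\cdot q|\le2k^2$ otherwise. This correction is $O(q_>^2)L_*$, so (V) holds with the same $\phi$ and with $b$ multiplied by $H_1(0,0)$.

If the $C^2$ bounds are uniform in $z$ and $H_1(0,0)$ is continuous at $z=0$, then (U) holds as well. A factor $(p^2)^{\alpha_\Gamma}$ is absorbed into $G$.

**Evaluation of $\tau$.** The standard formula for the convolution of two powers in six dimensions gives, for $\alpha<u<2$,

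$$\mathcal M(u)\equiv\frac1b\int_0^\infty K_*(1,q)\,q^{3-2u}dq=\frac{\Gamma(1+\alpha)}{\Gamma(2-\alpha)}\,\frac{\Gamma(2-u)\,\Gamma(u-\alpha)}{\Gamma(1+u)\,\Gamma(3+\alpha-u)}. \tag{22}$$

In terms of the profile,

$$\mathcal M(u)=\int_0^1\phi\,r^{3-2u}dr+\frac1{2(u-\alpha)}-\int_0^1(1-\phi)\,r^{2u-2\alpha-1}dr.$$

This expression continues $\mathcal M$ to $\alpha-1<u<2$. Put $\kappa=\alpha/2$. Comparison with (4) and (9) gives $I=-\mathcal M(\kappa)$ and $\tau I=\mathcal M(1+\kappa)$. Therefore

$$\tau=\frac{\Gamma(1-\kappa)^2}{\Gamma(2+\kappa)^2}\cdot\frac{\Gamma(1+\kappa)\,\Gamma(3+\kappa)}{-\Gamma(-\kappa)\,\Gamma(2-\kappa)}=\frac{\kappa(2+\kappa)}{1-\kappa^2},$$

which is (16).

As a check, take $\alpha=1$. Then $-\Delta\Phi=4p^{-4}$ is harmonic away from the origin, and (21) gives $\phi=1-r^2/3$. Direct integration yields $I=16/15$ and $\tau=5/3$. The scaling amplitude in (A) becomes $N_cg_0^2F^2G\to32\pi^2/(3I)=10\pi^2$, the value found in [2].
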